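\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Stripes in the dipolar Ising model with straight domain walls:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fermi and Giuliani proved that, at large ferromagnetic coupling, periodic stripes minimize the
energy of the 2D dipolar Ising model among all states whose domain walls are horizontal and/or
vertical straight lines. We give a short, self-contained proof of this theorem. A telescoping
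identity reduces the problem to rectangular checkerboards. A single bound on the cost of a wall
running across a striped background then excludes all of them. The only numerical input is
$e>8/3$.
\end{abstract}

\section{Review of known results and main theorem}

This note concerns the formation of stripes in a lattice model of a thin magnetic film, in which
a ferromagnetic exchange $J>0$ competes with the dipolar repulsion. Its purpose is to reprove the
main theorem of Fermi and Giuliani \cite{FG22} by an argument that can be checked entirely by hand.

Let $\Lambda_L=\Z^2/L\Z^2$. The energy of a configuration $\bm\sigma\in\{\pm1\}^{\Z^2}$ with
period $L$ in both directions is
\begin{equation}\label{eq:H}
\mathcal H_L(\bm\sigma)=\frac12\sum_{\bm x\in\Lambda_L}\ \sum_{\bm n\in\Z^2\setminus\{\bm 0\}}
\Big(\frac1{|\bm n|^3}-J\,\delta_{|\bm n|,1}\Big)\big(\sigma_{\bm x}\sigma_{\bm x+\bm n}-1\big).
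\end{equation}
Its energy per site, $L^{-2}\mathcal H_L(\bm\sigma)$, does not depend on the choice of the period.
For $h\in\N=\{1,2,\dots\}$, let $s_h(x)=(-1)^{\lfloor x/h\rfloor}$. We denote by $\bm\sigma_s(h)$
the striped state $\sigma_{\bm x}=s_h(x_2)$ and by $\E_s(h)$ its energy per site. The minimum
$e_s=\min_{h\in\N}\E_s(h)$ is negative. It is attained at a single width $h^*=h^*(J)$ or, for
exceptional values of $J$, at two consecutive widths $h^*$ and $h^*+1$; see \cite{GLL06} or the
Appendix.

\begin{conjecture}[see \cite{MI95,GLL06,FG22}]
If $J$ is large and $2h^*$ divides $L$, every minimizer of $\mathcal H_L$ is a periodic striped
state of optimal width.
\end{conjecture}

As far as we know, this remains open. MacIsaac, Whitehead, Robinson and De'Bell \cite{MI95} found
that stripes do better than square checkerboards at large $J$. Giuliani, Lebowitz and Lieb
\cite{GLL06,GLL07} used reflection positivity to settle the case of states that depend on one
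coordinate only, and in \cite{GLL11} they compared stripes with checkerboards for several other
potentials. Exact striped ground states are known for interactions with faster decay, on the
lattice \cite{GS16} and in the continuum \cite{DR19}. More recently, Reggiani \cite{R26a,R26b}
obtained them for the continuum Ohta--Kawasaki and Yukawa energies. For the dipolar lattice model,
the following restricted form of the conjecture holds. Let $\Omega_L$ be the set of $L$-periodic
configurations whose domain walls form a union of horizontal and/or vertical straight lines.

\begin{theorem}[Fermi--Giuliani \cite{FG22}]\label{thm:main}
There is $J_0>0$ with the following property. If $J\ge J_0$ and $2h^*$ divides $L$, then the
minimizers of $\mathcal H_L$ in $\Omega_L$ are exactly the translates and discrete rotations of
$\bm\sigma_s(h^*)$, together with those of $\bm\sigma_s(h^*+1)$ in the case that $J$ is exceptional
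and $2h^*(h^*+1)$ divides $L$.
\end{theorem}

The proof in \cite{FG22} first invokes the chessboard estimate of \cite{GLL07} to reduce the
problem to checkerboards with $h_1\times h_2$ tiles. It then covers the $(h_1,h_2)$ plane by four
regions. Three are excluded by three different spin flips, and the fourth by the explicit
evaluation of two double integrals depending on the aspect ratio. Numerical constants have to be
tracked throughout, so that the regions overlap.

We keep the first step, for which we give a direct proof, and replace the rest by one observation.
Regard a checkerboard with $h_1\ge h_2=h$ as stripes of width $h$, crossed by walls of density
$1/h_1$. The stripes screen the dipolar interaction, so these walls cost at least $2(J-W(h))$ per
unit length, with $W(h)$ finite and independent of $h_1$. If this cost is positive, we erase the
walls. Otherwise the bound is worst for $h_1=h$, and even then stripes of width about $h/2$ do
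better. Both $J$ and the aspect ratio drop out of this last comparison, which comes down to the
sign of one elementary integral.

Several ingredients have clear precedents. The inequality in Lemma~\ref{lem:chess} is the
chessboard estimate of \cite{GLL06,GLL07}, which descends from \cite{FILS78}, and the
representation \eqref{eq:laplace} expresses the known reflection positivity of the dipolar kernel
(cf.\ \cite[Appendix B]{GLL11}). Lemma~\ref{lem:thin} is a screened version of the surface tension
bound in \cite[Appendix A]{GLL11}. The comparison of a checkerboard with stripes of the same wall
density appears in \cite{GLL11} and in the last lemma of \cite{FG22}. No result of these papers is
assumed below.

\section{Optimality of stripes in the constrained class}

If $\bm\sigma\in\Omega_L$, then $\sigma_{(x,y)}\sigma_{(x+1,y)}$ does not depend on $y$. Hence
$\sigma_{(x,y)}=a_xb_y$ for two $L$-periodic sequences $a,b\in\{\pm1\}^\Z$. We write
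$\E(a,b)=\E(b,a)$ for the energy per site of such a state, and $\one$ for the constant sequence
$+1$. Let $D_a(m)$ be the fraction of sites $x$ with $a_x\ne a_{x+m}$, and set
\[
C_a(m)=1-2D_a(m),\qquad v(m,n)=\frac1{(m^2+n^2)^{3/2}},\qquad
V_b(m)=\sum_{n\in\Z}C_b(n)\,v(m,n)\quad(m\ge1).
\]
The average of $\sigma_{\bm x}\sigma_{\bm x+(m,n)}-1$ over $\bm x$ is
$C_a(m)C_b(n)-1=(C_b(n)-1)-2D_a(m)C_b(n)$. Therefore \eqref{eq:H} gives
\begin{equation}\label{eq:energy}
\E(a,b)=\E(\one,b)+2\Big[J\,D_a(1)-\sum_{m\ge1}D_a(m)V_b(m)\Big].
\end{equation}
For real $h>0$, let $T_h(x)=\operatorname{dist}(x,2h\Z)$. For $h\in\N$ we have
$D_{s_h}(m)=T_h(m)/h$, and in particular
\begin{equation}\label{eq:stripes}
\E_s(h)=\frac2h\big(J-S(h)\big),\qquad S(h):=\sum_{m\ge1}\sum_{n\in\Z}T_h(m)\,v(m,n).
\end{equation}

\subsection{Reduction to checkerboards}

A \emph{block} of a sequence is a maximal run of equal signs.

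\begin{lemma}\label{lem:chess}
Let $a$ be non-constant and $L$-periodic, with consecutive blocks of lengths $h_1,\dots,h_N$ on
$\Z/L\Z$. For every periodic $b$,
\begin{equation}\label{eq:chess}
\E(a,b)\ \ge\ \sum_{i=1}^N\frac{h_i}L\,\E(s_{h_i},b),
\end{equation}
with equality if and only if all the $h_i$ are equal.
\end{lemma}

\begin{proof}
We first write $V_b$ as a positive mixture of exponentials. For $m>0$ and $k\in\R$,
\[
\int_\R e^{iky}\,v(m,y)\,dy=2\int_{|k|}^\infty\sqrt{\alpha^2-k^2}\;e^{-\alpha m}\,d\alpha .
\]
Indeed, both sides equal $2|k|K_1(|k|m)/m$, with $K_1$ the modified Bessel function
\cite[8.432.3, 8.432.5]{GR07}, or $2/m^2$ if $k=0$. Now $C_b(n)=\sum_k|\hat b_k|^2e^{ikn}$ is a
finite convex combination of plane waves, the $\hat b_k$ being the discrete Fourier coefficients
of $b$. Poisson summation in $n$ thus yields
\begin{equation}\label{eq:laplace}
V_b(m)=\int_0^\infty w_b(\alpha)\,e^{-\alpha m}\,d\alpha,\qquad
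w_b(\alpha)=2\sum_k|\hat b_k|^2\sum_{j\in\Z}\sqrt{\big(\alpha^2-(k+2\pi j)^2\big)_+}\ ,
\end{equation}
where $x_+=\max\{x,0\}$. Note that $w_b\ge0$, and $w_b(\alpha)>0$ for $\alpha>\pi$. Since
$D_a(1)=N/L$ and $\sum_ih_i=L$, the terms $\E(\one,b)$ and the terms containing $J$ in
\eqref{eq:energy} contribute equally to the two sides of \eqref{eq:chess}. So it suffices to show
that, for each $z=e^{-\alpha}\in(0,1)$,
\begin{equation}\label{eq:exp}
L\sum_{m\ge1}D_a(m)z^m\ \le\ \sum_{i=1}^N\sum_{m\ge1}T_{h_i}(m)z^m,
\end{equation}
with equality if and only if all the $h_i$ are equal.

Consider the moving average $u_x=(1-z)\sum_{m\ge0}z^ma_{x-m}$. It satisfies
\[
1-a_xu_x=z\,(1-a_xu_{x-1}),\qquad \sum_{x=1}^L(1-a_xu_x)=2(1-z)\,L\sum_{m\ge1}D_a(m)z^m .
\]
Let $p_i$ be the value of $a_xu_x$ at the last site of the $i$-th block, with $p_0=p_N$, and put
\[
q_i=\frac{p_{i-1}+p_i}2,\qquad d_i=\frac{p_{i-1}-p_i}2,\qquad t_i=\frac{1-z^{h_i}}{1+z^{h_i}} .
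\]
By the recursion, $1-a_xu_x=z^j(1+p_{i-1})$ at the $j$-th site of the $i$-th block. Taking $j=h_i$
gives $1-p_i=z^{h_i}(1+p_{i-1})$, that is, $q_i=t_i(1+d_i)$. Summing over $j$ shows that this block
contributes $\frac z{1-z}(1-z^{h_i})(1+p_{i-1})=\frac{2z}{1-z}\,q_i$ to $\sum_x(1-a_xu_x)$.
Finally, the sum $\sum_iq_id_i=\frac14\sum_i(p_{i-1}^2-p_i^2)$ telescopes to zero. Hence
\begin{equation}\label{eq:identity}
\frac{(1-z)^2}z\,L\sum_{m\ge1}D_a(m)z^m=\sum_iq_i=\sum_iq_i(1-d_i)=\sum_it_i\,(1-d_i^2).
\end{equation}
For $a=s_h$ all the $p_i$ coincide by symmetry, so \eqref{eq:identity} with $L=2h$ reads
\begin{equation}\label{eq:tanh}
\frac{(1-z)^2}z\sum_{m\ge1}T_h(m)z^m=\frac{1-z^h}{1+z^h}.
\end{equation}
Together, \eqref{eq:identity} and \eqref{eq:tanh} prove \eqref{eq:exp}. Equality forces $d_i=0$
for all $i$. Then $t_i=p_i$ does not depend on $i$, and neither does $h_i$. The converse is clear.
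\end{proof}

We shall prove that, for a suitable $J_0$ and all $J\ge J_0$,
\begin{equation}\label{eq:goal}
\E(s_\ell,s_h)>e_s\qquad\text{for all }\ell,h\in\N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given \eqref{eq:goal}]
If $a$ and $b$ are both constant, then $\E(a,b)=0>e_s$. If neither is constant, we apply
Lemma~\ref{lem:chess} to $a$ and then to $b$. This bounds $\E(a,b)$ from below by a finite convex
combination of energies $\E(s_\ell,s_h)$, so $\E(a,b)>e_s$ by \eqref{eq:goal}. If exactly one of
them is constant, say $b$, then Lemma~\ref{lem:chess} gives
$\E(a,b)\ge\sum_i(h_i/L)\,\E_s(h_i)\ge e_s$, with equality throughout if and only if $a$ is a
translate of some $s_h$ with $\E_s(h)=e_s$. Such a sequence is $L$-periodic if and only if $2h$
divides $L$. This holds for $h=h^*$ by assumption, and it holds for $h=h^*+1$ exactly when
$2h^*(h^*+1)$ divides $L$.
\end{proof}

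\subsection{Comparison of checkerboards with stripes}

It remains to prove \eqref{eq:goal}. We use the finite, non-decreasing function
\[
W(h):=\sum_{m\ge1}\sum_{n\in\Z}m\Big(1-\frac{2|n|}h\Big)_+v(m,n),\qquad h\in\N.
\]

\subsubsection{Excluding thin tiles}

The next lemma shows that, if $W(h)<J$, erasing the walls that cross the stripes of width $h$
lowers the energy.

\begin{lemma}\label{lem:thin}
For all $J>0$ and $\ell,h\in\N$,
\begin{equation}\label{eq:tension}
\E(s_\ell,s_h)\ \ge\ \E_s(h)+\frac2\ell\big(J-W(h)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $C:=C_{s_h}=1-2T_h/h$ is even, equals $1-2|n|/h$ for $|n|\le h/2$, and satisfies
$C(n+h)=-C(n)$. Split the integers larger than $h/2$ into pairs $\{n,n+h\}$, with
$n-2hj\in(h/2,3h/2]$ for some integer $j\ge0$. For such $n$ we have $C(n)\le0$, so the pair
contributes $C(n)\,[v(m,n)-v(m,n+h)]\le0$ to $V_{s_h}(m)$. The same holds for the integers smaller
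than $-h/2$. Hence
\[
V_{s_h}(m)\le\sum_{n\in\Z}\Big(1-\frac{2|n|}h\Big)_+v(m,n).
\]
Insert this in \eqref{eq:energy} with $a=s_\ell$, $b=s_h$, and use $D_{s_\ell}(1)=1/\ell$ and
$0\le D_{s_\ell}(m)\le m/\ell$.
\end{proof}

\subsubsection{Excluding thick tiles}

For large $h$ we compare instead with stripes of widths $h'=\lfloor h/2\rfloor$ and
$h''=\lceil h/2\rceil$. The inequality that we need does not involve $J$.

\begin{lemma}\label{lem:thick}
There is $h_0\in\N$ such that $S(h)+W(h)<S(h')+S(h'')$ for all $h>h_0$.
\end{lemma}

\begin{proof}
Let $h\ge2$ and $\theta=h'/h\in[\frac13,\frac12]$, and write $r=\sqrt{x^2+y^2}$. By scaling,
\begin{gather*}
S(h')+S(h'')-S(h)-W(h)=\frac1{h^2}\sum_{m\ge1}\sum_{n\in\Z}F_\theta\Big(\frac mh,\frac nh\Big),\\
F_\theta(x,y):=\frac{T_\theta(x)+T_{1-\theta}(x)-T_1(x)-x\,(1-2|y|)_+}{r^3}\qquad(x\ge0).
\end{gather*}
For $r\le\frac13$ the numerator equals $2x|y|$, so $|F_\theta|\le1/r$. Everywhere,
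$|F_\theta|\le r^{-3}+r^{-2}\chi(|y|\le\frac12)$, with $\chi$ the indicator function. Thus the
regions $r\le\varepsilon$ and $r\ge1/\varepsilon$ contribute $O(\varepsilon)$ to the Riemann sum,
uniformly in $h$, and likewise to the integral. On the compact half-annulus between them,
$F_\theta$ is jointly continuous in $(\theta,x,y)$. As $h\to\infty$ we have $\theta\to\frac12$, so
the sum converges to the absolutely convergent integral
\[
I=\int_0^\infty dx\int_\R dy\ \frac{2T_{1/2}(x)-T_1(x)-x\,(1-2|y|)_+}{r^3}.
\]

We must show that $I>0$. Restrict the integration to $x>\varepsilon$, with $\varepsilon<\frac12$,
and set $c=\int_1^\infty T_1(x)\,x^{-2}dx$. We have $\int_\R r^{-3}dy=2/x^2$, and
$\int_\varepsilon^\infty T_\lambda(x)\,x^{-2}dx=\log(\lambda/\varepsilon)+c$ for
$\lambda\ge\varepsilon$. So the term $2T_{1/2}-T_1$ contributes
\[
2\log(1/\varepsilon)+2c-2\log4 .
\]
In the remaining term we integrate over $x$ first, and get
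\[
-2\int_0^{1/2}\frac{1-2y}{\sqrt{\varepsilon^2+y^2}}\,dy
=-2\log(1/\varepsilon)+2+o(1)\qquad(\varepsilon\to0).
\]
Hence $I=2(1+c-\log4)$. Since
\[
c>\int_1^3\frac{|x-2|}{x^2}\,dx+\int_3^4\frac{4-x}{x^2}\,dx=1-\log\frac{16}9,
\]
we conclude that $I>4\log(3e/8)>0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Let $J\ge J_0:=W(h_0)+1$. By symmetry we may assume $\ell\ge h$. If $W(h)<J$, then
\eqref{eq:tension} gives $\E(s_\ell,s_h)>\E_s(h)\ge e_s$. If $W(h)\ge J$, then $h>h_0$, and
replacing $\ell$ by $h$ can only decrease the right side of \eqref{eq:tension}. By
\eqref{eq:stripes} and Lemma~\ref{lem:thick},
\begin{align*}
\E(s_\ell,s_h)\ \ge\ \frac2h\big(2J-S(h)-W(h)\big)\ &>\ \frac2h\big(2J-S(h')-S(h'')\big)\\
&=\ \frac{h'}h\,\E_s(h')+\frac{h''}h\,\E_s(h'')\ \ge\ e_s .
\end{align*}
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The restriction to straight walls is used in the factorization $\sigma_{(x,y)}=a_xb_y$, on which
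\eqref{eq:energy} rests. As in \cite{FG22}, the argument says nothing about walls that turn, and we
have not computed a value of $J_0$.
\end{remark}

\section*{Appendix. The optimal stripe width}

For completeness, we check the facts about $e_s$ and $h^*$ quoted from \cite{GLL06} in Section~1.
Since $V_\one(m)$ is of order $m^{-2}$, we have $S(h)\to\infty$ and $S(h)/h\to0$ as $h\to\infty$.
By \eqref{eq:stripes}, $\E_s(h)$ tends to zero from below, so its minimum $e_s$ exists and is
negative. By \eqref{eq:laplace} and \eqref{eq:tanh},
\[
S(h)=\int_0^\infty w_\one(\alpha)\,\frac{\tanh(\alpha h/2)}{4\sinh^2(\alpha/2)}\,d\alpha ,
\]
which is strictly concave in $h$. Thus $\frac h2(\E_s(h)-e_s)=J-S(h)-\frac h2e_s$ is a
non-negative, strictly convex sequence. It therefore vanishes at one integer only, or at two
consecutive ones.

\end{document}
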